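\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}

\title{Conserved non-Noether charge beyond smooth spacetimes:\\
Lipschitz metrics vs.\ annihilation of matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when general relativity admits the conserved matter charge of Aoki, Onogi and Yokoyama. We prove that it exists globally on every globally hyperbolic spacetime whose metric is locally Lipschitz and obeys the dominant energy condition. No symmetry, fall-off or equation of state is assumed, and vacuum regions, shocks and thin shells are allowed. The current is fixed uniquely by a time direction and an initial value if the energy momentum tensor has locally bounded variation. The Lipschitz condition is sharp in the Sobolev and H\"older scales. In every dimension $d\ge4$ we construct an initially smooth spacetime, obeying the dominant and strong energy conditions and of class $W^{1,p}_{\rm loc}$ for all finite $p$, in which all matter turns into gravitational waves in a finite time. It has no non-zero conserved matter charge. The two results also give the sharp regularity threshold, in the same scales, for Hawking's conservation theorem.
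\end{abstract}

\section{Introduction}

In general relativity the energy momentum tensor (EMT) of matter satisfies $\nabla_aT^a{}_b=0$, but without a time-like Killing vector this need not give a conserved energy. Aoki, Onogi and Yokoyama \cite{AOY1,AOY2} have therefore considered the charge
\begin{equation}
Q[\zeta]=\int_\Sigma [d^{d-1}x]_a\,\sqrt{-g}\,T^a{}_b\,\zeta^b ,
\end{equation}
where the vector $\zeta$ is only required to solve
\begin{equation}
\partial_a\left(\sqrt{-g}\,T^a{}_b\,\zeta^b\right)=0 .
\label{eq:cons}
\end{equation}
For differentiable fields this is their conservation condition $T^a{}_b\nabla_a\zeta^b=0$, of which the Kodama vector \cite{Kodama} is an earlier solution. Aoki and Onogi \cite{AO} compared $Q[\zeta]$ with the charges from Noether's 2nd theorem. Their conclusion rests on the statement that, for a given time direction $n$ and a given initial value, a solution $\zeta=-\beta n$ always exists and is unique. Every spacetime would then have a conserved charge carried by matter alone. They interpret it as the entropy, and $\beta$ as the inverse temperature.

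The existence argument in \cite{AOY2} is the method of characteristics. It needs differentiable fields, is local along each characteristic, and degenerates where the EMT vanishes. Aoki, Hidaka, Kawana and Shimada \cite{AHKS} later took $n$ to be the time-like eigenvector of the EMT. They assume that the EMT is of Hawking--Ellis type I and that the energy density never vanishes along the stream lines. A recent review is \cite{Aoki}. Neither argument covers general shocks or thin shells, or tells us which assumptions are needed. In this paper we show that, under the dominant energy condition (DEC), the answer depends on the regularity of the metric, and we locate the threshold.

In Sec.~\ref{sec:lip}, we construct the charge on an arbitrary globally hyperbolic spacetime with a locally Lipschitz metric. The EMT is then only a measure, and $\nabla_aT^a{}_b$ is not even defined. We replace the Bianchi identity by an inequality, using a commutator estimate which Calisti et al.\ \cite{CGHKS} established for the Ricci tensor, and then apply methods of transport theory \cite{DL,AGS,Ambrosio,ABD}. We also show that the DEC cannot be dropped, and that $\zeta$ cannot be required to be continuous even when the metric is smooth.

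In Sec.~\ref{sec:ann}, we show that the charge can be lost when the first derivatives of the metric diverge only like a power of a logarithm. We construct an exact spacetime in which a shrinking, vibrating cylinder converts all matter, itself included, into gravitational waves.

Both results bear on Hawking's conservation theorem \cite{Hawking,HE,Minguzzi}, by which a differentiable EMT obeying the DEC can neither appear from nor vanish into vacuum. We extend that theorem to Lipschitz metrics and disprove it in $W^{1,p}$ for every finite $p$. We are not aware of either statement in the literature.

Sec.~\ref{sec:concl} contains the conclusion. The wave estimates used in Sec.~\ref{sec:ann} are derived in appendix~\ref{app}.

\section{Conserved charge for Lipschitz metrics}
\label{sec:lip}

In this section, we first give a meaning to the charge of a distributional EMT. We then prove its existence, conservation and uniqueness.

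\subsection{Energy condition and charge}

Let $g$ be a continuous time-oriented Lorentzian metric with locally square integrable derivatives, on a smooth $d$-dimensional manifold $M$. We define the EMT by the Einstein equation,
\begin{equation}
\cT^a{}_b:=\frac{\sqrt{-g}}{2\kappa}\left(G^a{}_b+\Lambda\delta^a_b\right).
\end{equation}
In any chart it has the form
\begin{equation}
\cT[g]=\partial\left(\mathsf A(g)\,\partial g\right)+\mathsf B(g,\partial g),
\label{eq:form}
\end{equation}
where $\mathsf A,\mathsf B$ are smooth and $\mathsf B$ is a polynomial of degree two in $\partial g$. Thus $\cT$ is a distribution, continuous under local convergence of $g$ in $C^0\cap W^{1,2}$ \cite{GT}.

A \emph{Cauchy time} is a smooth function $t$ with time-like gradient, which increases from $-\infty$ to $\infty$ along every inextendible future directed causal curve. Global hyperbolicity means here that such a function exists. We write $\Sigma_\tau=\{t=\tau\}$, and $\cJ(K)$ for the union of the causal future and past of $K$.

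The DEC is the requirement that $-\cT^a{}_b\,\omega_aX^b\ge0$ as a distribution, for all smooth future time-like $X$ and all smooth covectors $\omega$ which are positive on the future causal cone. We fix a smooth future time-like $n$, and introduce the energy current and the energy density
\begin{equation}
P^a:=-\cT^a{}_b\,n^b,\qquad \mu:=P^a\partial_at .
\end{equation}
Locally we may take $\omega=dt\pm\lambda\,dx^a$ and $X=n\pm\lambda\,\partial_b$ with a small $\lambda$. The four resulting distributions are non-negative, hence measures. Their sum is $4\mu$, and their alternating sum is $-4\lambda^2\cT^a{}_b$. Therefore $\cT$ is a measure, and
\begin{equation}
|\cT|\le C\mu,\qquad P^a=v^a\mu ,
\label{eq:dom}
\end{equation}
where $v$ is future causal and $v^a\partial_at=1$. In this section all bounds with a constant $C$ are local.

We call a vector measure $P=v\mu$ with such a $v$ \emph{admissible} if
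\begin{equation}
|\partial_aP^a|\le C\mu .
\label{eq:adm}
\end{equation}
An admissible current can be restricted to every $\Sigma_\tau$. Indeed, for a test function $\phi$, the image of $\phi\mu$ under $t$ is a measure on $\R$ whose derivative is the image of the measure $\partial_a(\phi P^a)$. It therefore has a bounded density. Applying this to a larger test function and using \eqref{eq:adm}, we see that the density is Lipschitz. Hence $\mu=\int\mu_\tau\,d\tau$, with measures $\mu_\tau$ on $\Sigma_\tau$ which are weakly continuous in $\tau$.

If $\beta$ is a locally bounded Borel function with $\partial_a(\beta P^a)=0$, the same argument gives $\beta\mu=\int\nu_\tau\,d\tau$. We say that $\beta$ has the initial value $\beta_0$ if $\nu_0=\beta_0\mu_0$, or equivalently
\begin{equation}
\int_{t>0}\beta P^a\partial_a\phi=-\int_{\Sigma_0}\phi\,\beta_0\,d\mu_0
\label{eq:init}
\end{equation}
for all test functions. For $\beta\ge0$, the charge $Q[-\beta n]$ on $\Sigma_\tau$ is $\nu_\tau(\Sigma_\tau)\in[0,\infty]$.

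\begin{theorem}\label{th:1}
Let $g$ be locally Lipschitz, have a Cauchy time $t$, and obey the DEC. Then $P$ is admissible, and the following hold for every continuous $\beta_0>0$ on $\Sigma_0$.
\begin{enumerate}
\item[(i)] There is a function $\beta>0$ on $M$ with the initial value $\beta_0$, such that $\beta$ and $1/\beta$ are locally bounded and $\zeta=-\beta n$ solves \eqref{eq:cons}.
\item[(ii)] Its charge equals $\int\beta_0\,d\mu_0$ on every level set of every Cauchy time. It is zero only if $\cT=0$ on $M$.
\item[(iii)] If $\mu_0$ vanishes on an open set $O\subset\Sigma_0$, then $\cT=0$ near every point $x$ with $\cJ(x)\cap\Sigma_0\subset O$.
\item[(iv)] If $\cT$ is a function of locally bounded variation, then $\beta$ is unique, $\mu$-almost everywhere, among locally bounded solutions with this initial value.
\end{enumerate}
\end{theorem}

Part (iii) is Hawking's conservation theorem for Lipschitz metrics. Part (iv) covers piecewise smooth matter with shocks and stellar surfaces, as well as every smooth EMT, whatever its zero set.

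\subsection{Bianchi identity as an inequality}
\label{sec:bianchi}

We work in a chart. Let $\delta_\epsilon\ge0$ be a standard mollifier of radius $\epsilon$, and put $g_\epsilon=g*\delta_\epsilon$. We first show that
\begin{equation}
\cT[g_\epsilon]-\cT[g]*\delta_\epsilon\to0\quad\text{in }L^1_{\rm loc}.
\label{eq:comm}
\end{equation}
This is the Friedrichs-type estimate of \cite[Lemma 3.3]{CGHKS}, and we include a short derivation.

The two $\mathsf B$ terms from \eqref{eq:form} have the same $L^1_{\rm loc}$ limit. For the other terms put $\alpha=\mathsf A(g)$, $\hat\alpha=\mathsf A(g_\epsilon)$ and $f=\partial g\in L^\infty_{\rm loc}$. Then
\begin{align}
\partial\left[\hat\alpha\,(f*\delta_\epsilon)-(\alpha f)*\delta_\epsilon\right]
={}&(\partial\hat\alpha)(f*\delta_\epsilon)-(\partial\alpha*\delta_\epsilon)f\nonumber\\
&+\int[\hat\alpha(x)-\alpha(y)]\,[f(y)-f(x)]\,\partial\delta_\epsilon(x-y)\,d^dy .
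\end{align}
The first line on the right is bounded and tends to zero almost everywhere. In the second line $|\hat\alpha(x)-\alpha(y)|\le C\epsilon$. The integral is thus bounded by a constant times the mean of $|f(y)-f(x)|$ over $|y-x|\le\epsilon$, which tends to zero in $L^1_{\rm loc}$. This proves \eqref{eq:comm}.

The Bianchi identity of the smooth metric $g_\epsilon$ reads
\begin{equation}
\partial_a\cT^a{}_b[g_\epsilon]=\tfrac12\,\cT^a{}_c[g_\epsilon]\;g_\epsilon^{ce}\,\partial_b(g_\epsilon)_{ae}.
\end{equation}
Since $\partial g_\epsilon$ is uniformly bounded, \eqref{eq:comm} bounds the right-hand side by $C|\cT|*\delta_\epsilon$ plus a term tending to zero in $L^1_{\rm loc}$. Testing and letting $\epsilon\to0$, we obtain
\begin{equation}
|\partial_a\cT^a{}_b|\le C|\cT| .
\label{eq:bianchi}
\end{equation}
Together with \eqref{eq:dom}, this shows that $P$ is admissible. The Lipschitz condition is not used again, and the next two subsections apply to any admissible current.

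\subsection{Construction of $\beta$}

We mollify the density and the flux together, as in \cite[Ch.~8]{AGS}. The flow of a smooth time-like vector field identifies $M$ with $\R\times\Sigma_0$ in such a way that $\partial_t$ is time-like. We embed $\Sigma_0$ as a closed submanifold of some $\R^D$, regard $P$ as a vector measure on $\R^{1+D}$, and set
\begin{equation}
P_\epsilon:=P*\delta_\epsilon+\epsilon\,\partial_t,\qquad
\mu_\epsilon:=P^t_\epsilon,\qquad
v_\epsilon:=\frac{P_\epsilon}{\mu_\epsilon},\qquad
k_\epsilon:=\frac{\partial_aP_\epsilon^a}{\mu_\epsilon}.
\end{equation}
The fields $v_\epsilon$ and $k_\epsilon$ are smooth. By causality of $v$ and \eqref{eq:adm}, they are locally bounded uniformly in $\epsilon$. We parametrize the integral curves of $v_\epsilon$ by $t$.

These curves have the following compactness property. \emph{If $\epsilon\to0$ and $x_\epsilon\to x$, a subsequence of the curves through $x_\epsilon$ converges locally uniformly on all of $\R$. The limit is a causal curve in $M$ if $x\in M$, and a straight $t$-line otherwise.}

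To see this, note that $v_\epsilon=\partial_t$ at distance greater than $\epsilon$ from $M$. Each curve is therefore a $t$-line or stays within $\epsilon$ of $M$, and only $x\in M$ needs an argument. By the Arzel\`a--Ascoli theorem, a subsequence converges on a maximal open interval to an inextendible curve in $M$. The vector $v_\epsilon(y)$ is an average of $\partial_t$ and of vectors $v(y')$ with $|y'-y|\le\epsilon$. The sets of future causal vectors with unit $t$-component are compact and convex, contain $\partial_t$, and vary continuously. Hence the limit is causal. Its interval is then $\R$, since $t$ is a Cauchy time.

The same limiting argument shows that, for compact $K\subset M$, the set $\cJ(K)$ is closed and every Cauchy time is a proper function on it.

We now extend $\beta_0$ to a positive continuous function on $\R^D$, and choose a locally finite partition of unity $\{\chi_i\}$ there with compact supports. With $X_\epsilon$ the integral curve through $x$, define
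\begin{equation}
\beta_{i,\epsilon}(x):=(\chi_i\beta_0)(X_\epsilon(0))\,
\exp\left[-\int_0^{t(x)}k_\epsilon(X_\epsilon(\tau))\,d\tau\right].
\end{equation}
By the compactness property, for $x$ in a given compact set and small $\epsilon$, the curve segments in this formula exist and lie in a fixed compact set. Thus only finitely many $i$ contribute there, and $\sum_i\beta_{i,\epsilon}$ lies between two positive constants independent of $\epsilon$. By construction $\partial_a(\beta_{i,\epsilon}P^a_\epsilon)=0$.

Since $\mu_\epsilon\to\mu$ weakly, along a subsequence $\beta_{i,\epsilon}\mu_\epsilon\to\beta_i\mu$ weakly for all $i$. The sum $\beta:=\sum_i\beta_i$ is locally finite and obeys the same local upper and lower bounds. The compactness property also shows that $\beta_i$ vanishes outside $\cJ(K_i)$, where $K_i:=\Sigma_0\cap\operatorname{supp}\chi_i$.

It remains to take the limit of the flux. For a continuous vector field $\tilde v$, and a compact set $K$ with a compact neighborhood $K'$, we have
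\begin{equation}
\limsup_{\epsilon\to0}\int_K|P_\epsilon-\tilde v\mu_\epsilon|\le\int_{K'}|v-\tilde v|\,d\mu .
\end{equation}
The right-hand side can be made arbitrarily small. Therefore $\beta_{i,\epsilon}P_\epsilon\to\beta_iP$ weakly, and $\partial_a(\beta_iP^a)=0$. The identity \eqref{eq:init} for $\beta_{i,\epsilon}$ passes to the limit as well, because $\mu(\Sigma_0)=0$ and because $\mu_\epsilon|_{t=0}\to\mu_0$ by the weak continuity of $\mu_\tau$. So $\beta_i$ has the initial value $\chi_i\beta_0$, and summing over $i$ proves (i).

\subsection{Conservation without fall-off conditions}
\label{sec:conservation}

Let $\tilde t$ be any Cauchy time, possibly $t$ itself. Let $h$ and $\tilde h$ be smooth functions equal to $0$ near $-\infty$ and to $1$ near $+\infty$. On the future of $K_i$, both $t$ and $\tilde t$ are proper and bounded below, and on its past both are proper and bounded above. Hence $h(t)-\tilde h(\tilde t)$ has compact support in $\cJ(K_i)$. Using it to test $\partial_a(\beta_iP^a)=0$ gives
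\begin{equation}
\int h'(\tau)\,Q_i(\{t=\tau\})\,d\tau=\int\tilde h'(\tau)\,Q_i(\{\tilde t=\tau\})\,d\tau ,
\end{equation}
where $Q_i$ is the charge of $\beta_iP$. These charges are continuous in $\tau$, and $h,\tilde h$ are arbitrary. Thus $Q_i=\int\chi_i\beta_0\,d\mu_0$ on every level set. All terms are non-negative, so we may sum over $i$. If the sum is zero, then $\beta\mu=0$, and $\cT=0$ by \eqref{eq:dom}. This proves (ii).

For (iii), choose the partition so that every $K_i$ which meets the compact set $\cJ(x)\cap\Sigma_0$ lies in $O$. For these $i$ we have $Q_i=0$, hence $\beta_i\mu=0$. The other $\beta_i$ vanish near $x$. Since $\beta>0$, we conclude that $\mu=0$ near $x$.

\subsection{Uniqueness}

We apply Ambrosio's renormalization theorem \cite{Ambrosio}, which extends \cite{DL}, to the spacetime current, following \cite{ABD}. It states that if $P\in BV_{\rm loc}$, $\partial_aP^a\in L^1_{\rm loc}$, $f\in L^\infty_{\rm loc}$ and $\partial_a(fP^a)=0$, then
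\begin{equation}
\partial_a\left(h(f)P^a\right)=\left[h(f)-fh'(f)\right]\partial_aP^a\qquad\text{for all }h\in C^1(\R).
\end{equation}
In the situation of (iv), $\partial_aP^a\in L^1_{\rm loc}$ follows from \eqref{eq:adm}.

Let $f$ be the difference of two solutions for $t>0$, and zero for $t\le0$. By \eqref{eq:init}, $\partial_a(fP^a)=0$ on $M$. Taking $h=\sqrt{f^2+\lambda^2}$ and $\lambda\to0$, we find $\partial_a(|f|P^a)=0$. Thus $|f|P$ is an admissible current which vanishes for $t<0$. By Sec.~\ref{sec:conservation} it vanishes everywhere. The region $t<0$ is treated in the same way, and the proof of Theorem~\ref{th:1} is complete.

The proof also applies to test matter, such as point particles and strings, on a globally hyperbolic $C^1$ background. For a covariantly conserved measure $\cT$ obeying the DEC, \eqref{eq:bianchi} is immediate.

\subsection{Cautions on the existence of $\zeta$}

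Two features of Theorem~\ref{th:1} are unavoidable even for smooth metrics.

\subsubsection{Necessity of the dominant energy condition}

Let $g$ be smooth and globally hyperbolic. If the weak energy condition holds but the DEC fails, then for some $n$ the current $P$ is space-like at some point. We choose coordinates centered there in which $P=f\partial_1$ with $f>0$, and in which $dx^0$ is time-like. A small closed disc of the surface $x^0=(x^1)^2$ is space-like and acausal. Every compact space-like acausal hypersurface with boundary is contained in a level set $\Sigma_0$ of a Cauchy time \cite{BS}.

Equation \eqref{eq:cons} says that $f\beta$ does not depend on $x^1$. The $x^1$-lines with small $x^0>0$ cross $\Sigma_0$ twice, so $f\beta_0$ must be even in $x^1$. A smooth positive $\beta_0$ violating this has no solution. Among smooth spacetimes obeying the weak energy condition, the DEC is therefore necessary and sufficient for solvability with all $n$, $\Sigma_0$ and $\beta_0$.

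\subsubsection{Absence of a continuous solution}

On $(0,\infty)\times T^3$, consider the smooth metric
\begin{equation}
ds^2=-dt^2+t^{-2/3}\left[1+f_1(x)\,t+3f_2(x)\,t^{1/3}\right]^2dx^2+t^{4/3}(dy^2+dz^2),
\end{equation}
with $f_1,f_2\ge0$. Its EMT is diagonal, with
\begin{equation}
-2\kappa\cT^t{}_t=\tfrac43\left(f_1+f_2t^{-2/3}\right),\quad
\cT^x{}_x=0,\quad
2\kappa\cT^y{}_y=2\kappa\cT^z{}_z=\tfrac23f_2t^{-2/3}.
\end{equation}
It describes dust together with radiation moving in the $yz$-planes, and obeys the DEC. Near $x=0$, let $f_1$ be positive exactly for $x>0$, and $f_2$ exactly for $x<0$.

Let $\zeta$ be any continuous solution of \eqref{eq:cons}, and let $\bar\zeta^t$ be the average of $\zeta^t$ over $y$ and $z$. Then
\begin{equation}
\partial_t\left[\left(f_1+f_2t^{-2/3}\right)\bar\zeta^t\right]=0 .
\end{equation}
So $\bar\zeta^t$ is constant in time for small $x>0$, and proportional to $t^{2/3}$ for small $x<0$. Continuity forces $\bar\zeta^t(t,0)=0$. Thus no continuous time-like solution exists, whichever direction $n$ is chosen.

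\section{Annihilation of matter below the Lipschitz regularity}
\label{sec:ann}

In this section, we show that Theorem~\ref{th:1} has no extension to any larger class $W^{1,p}$.

\begin{theorem}\label{th:2}
Let $d\ge4$ and $\Lambda=0$. For some $t_0>0$ there is a continuous globally hyperbolic metric on $(-t_0,\infty)\times\R^2\times T^{d-3}$ with the following properties, where $r$ is the radius in $\R^2$.
\begin{enumerate}
\item[(i)] It is smooth for $t<0$, and locally $|\partial g|\le C(1+|\ln r|)^7$ for all $t$. In particular it lies in $W^{1,p}_{\rm loc}$ for all $p<\infty$, and in $C^{0,\alpha}_{\rm loc}$ for all $\alpha<1$.
\item[(ii)] The distribution $\cT$ is a locally integrable function, and obeys the dominant and strong energy conditions.
\item[(iii)] On each slice with $t<0$, $\cT$ is non-zero and supported in $r\le|t|$. For $t>0$ it vanishes identically.
\end{enumerate}
Consequently every conserved charge $Q[\zeta]$ on this spacetime is zero, and \eqref{eq:cons} has no solution $\zeta=-\beta n$ with $\beta>0$.
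\end{theorem}

The last sentence follows from (iii). A conserved current $\cT^a{}_b\zeta^b$ has spatially compact support, so its charge is constant, and the charge is zero for $t>0$. For $\beta>0$ it would be positive at $t<0$.

We construct the time reverse of this spacetime, on $-\infty<t<t_0$, so that matter is present for $t>0$. We take $d=4$ until the end of Sec.~\ref{sec:reg}. The symbols $O$ and $o$ refer to $t\to0^+$ and are uniform in $r$. The number $t_0$ is chosen small enough for the finitely many inequalities below.

\subsection{Cylindrical metric}

We use the Einstein--Rosen form \cite{ER,Thorne}
\begin{equation}
ds^2=e^{2(\gamma-\psi)}(-dt^2+dr^2)+r^2e^{-2\psi}d\varphi^2+e^{2\psi}dz^2 ,
\label{eq:ER}
\end{equation}
where $z$ is periodic, and $\psi,\gamma$ depend on $t$ and $r$. Subscripts $t,r$ on functions denote derivatives. In the orthonormal frame along $(t,r,\varphi,z)$, the Einstein tensor is
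\begin{equation}
G_{\hat a\hat b}=\frac{e^{2(\psi-\gamma)}}{r}
\begin{pmatrix}E&-F&0&0\\-F&E&0&0\\0&0&rp&0\\0&0&0&r(p+2s)\end{pmatrix},
\label{eq:G}
\end{equation}
where
\begin{align}
E&=\gamma_r-r(\psi_t^2+\psi_r^2), & F&=2r\psi_t\psi_r-\gamma_t,\nonumber\\
p&=\gamma_{rr}-\gamma_{tt}+\psi_r^2-\psi_t^2, & s&=\psi_{tt}-\psi_{rr}-\psi_r/r .
\label{eq:EF}
\end{align}
The DEC holds if
\begin{equation}
E\ge|F|,\qquad r|p|\le\sqrt{E^2-F^2},\qquad r|p+2s|\le\sqrt{E^2-F^2}.
\label{eq:dec}
\end{equation}
Indeed, for $E>|F|$ a radial boost diagonalizes the matrix, with the density and the radial pressure both equal to $\sqrt{E^2-F^2}$. For $E=|F|$ we have null dust. Since the radial pressure equals the density, \eqref{eq:dec} also implies the strong energy condition.

We write
\begin{equation}
\gamma=H+\int_0^r(\psi_t^2+\psi_r^2)\,r'dr',\qquad W:=-2r\psi_t\,s .
\label{eq:gamma}
\end{equation}
Then \eqref{eq:EF} and the identity $\partial_t[r(\psi_t^2+\psi_r^2)]=\partial_r(2r\psi_t\psi_r)-W$ give
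\begin{equation}
E=H_r,\qquad F=-H_t+\int_0^rW\,dr',\qquad p=E_r+F_t-2r\psi_r\,s .
\label{eq:matter}
\end{equation}
Thus $H$ measures the matter energy inside the radius $r$, and $W$ is the power which the wave delivers to matter per unit radius. We have to choose $\psi$ and $H$ so that \eqref{eq:dec} holds, with $H=s=0$ for $t\le0$.

\subsection{Gravitational wave}

Fix a smooth cutoff $0\le\eta\le1$, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Fix also a smooth function $b\ge0$, not identically zero, with compact support in $(\frac12,1)$. For $t>0$ define a core radius, a scaled radius and a phase by
\begin{equation}
\ell(t):=e^{-1/t},\qquad x:=\frac r\ell,\qquad \theta(t):=-\int_t^1\frac{dt'}{\ell(t')} .
\end{equation}
We take the source
\begin{equation}
s:=\partial_tS,\qquad S:=\eta(t)\,t^{-6}\,b(x)\sin\theta(t),
\label{eq:source}
\end{equation}
with $S=0$ for $t\le0$. Let $\psi$ be the advanced solution of $\psi_{tt}-\psi_{rr}-\psi_r/r=s$ on $\R^{1+2}$. We prove the following facts in appendix~\ref{app}.

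First, $\psi$ is continuous, $C^1$ for $r>0$, and smooth for $t>0$. With $L:=1+|\ln r|$, it satisfies
\begin{equation}
|\partial\psi|\le CL^7\ \text{ everywhere},\qquad
\partial\psi=O(t^{-7}),\qquad \partial^2\psi=O(t^{-7}/\ell).
\label{eq:psi}
\end{equation}
Secondly, the relations \eqref{eq:matter} remain valid for this $\psi$, as distributions on $r>0$. Thirdly, the total absorbed power is
\begin{equation}
w(t):=\int_0^\infty W\,dr=\ell\,t^{-12}\left[c_0(1+\cos2\theta)-c_1\sin2\theta+o(1)\right],
\label{eq:w}
\end{equation}
with constants $c_0>0$ and $c_1$.

We introduce the absorbed energy and its average over many periods,
\begin{equation}
A(t):=\int_0^tw\,dt',\qquad \bar A(t):=\int A(t+t^6y)\,\phi(y)\,dy .
\end{equation}
Here $\phi\ge0$ is smooth, has unit integral, and is supported in $(-1,1)$. We put $\bar A=0$ for $t\le0$. Then
\begin{equation}
A-\bar A=O(\ell t^{-6}),\qquad \bar A'=(c_0+o(1))\,\ell t^{-12}.
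\label{eq:A}
\end{equation}
To see this, note that $\ell t^{-12}$ changes only by a factor $1+o(1)$ over the averaging window. This gives the first estimate. In the second, the oscillating terms of \eqref{eq:w} drop out after one integration by parts, because the $y$-derivative of their phase is monotone and of size $t^6/\ell\to\infty$.

Moreover $\bar A$ is smooth across $t=0$. Indeed, $\bar A=t^{-6}\int A(t')\,\phi((t'-t)/t^6)\,dt'$, so each of its derivatives is bounded by $\ell$ times a power of $1/t$.

\subsection{Matter distribution}

The matter consists of a dense core, a halo, and outgoing null dust. The core stores the oscillating part of the absorbed energy, and the null dust carries off the surplus.

The profile of the core is
\begin{equation}
U:=\ell\,t^{-7}\ln(1+x^2).
\end{equation}
Direct differentiation gives
\begin{gather}
U_r=\frac{2x}{1+x^2}\,t^{-7},\qquad rU_{rr}=\frac{1-x^2}{1+x^2}\,U_r,\nonumber\\
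|U_t|\le Ct^{-2}U,\qquad |U_{tt}|\le Ct^{-4}U,\qquad |U_{tr}|\le Ct^{-2}U_r ,
\label{eq:U}
\end{gather}
and $U=O(\ell t^{-8})$ for $r\le1$.

We cut this profile off along outgoing light rays. Let $u:=t-r$, $D_\pm:=\partial_t\pm\partial_r$ and $\xi:=\eta(r/t^4)$. For $0<t<t_0$ define
\begin{equation}
N(t,r):=\int_0^r\left(\xi^2D_+U\right)(u+r',r')\,dr'\quad(u>0),\qquad N:=0\quad(u\le0).
\end{equation}
Along a ray $u={\rm const}>0$, the ratio $r/t$ increases, and so does $r/t^4$ as long as $r<t/4$. A ray therefore never re-enters the regions $r\le t^4/2$ and $r\le t^4$. It follows that $N=U$ for $r\le t^4/2$.

For $r\ge t^4$, $N$ depends only on $u$, and equals $-\int U\,D_+(\xi^2)\,dr'$ along the ray. Each derivative of this function is bounded by $\ell(u)$ times a power of $1/u$. Hence $N$ is smooth across $u=0$.

We also need the estimate
\begin{equation}
|N_t|\le C\ell(u)\,u^{-10}.
\label{eq:Nt}
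\end{equation}
The integrand of $N_t$ is bounded by $|U_{tr}|+|U_{tt}|+|\partial_t(\xi^2)\,D_+U|$ and is supported in $r\le t^4$, where $t/u$ and $\ell(t)/\ell(u)$ tend to $1$. By \eqref{eq:U}, the first term contributes $O(\ell u^{-10})$ and the other two contribute $O(\ell u^{-8})$.

We now complete the definition of the metric by setting $H=0$ for $t\le0$, and
\begin{equation}
H:=N+\left(1-\eta(x)\right)\left[A(t)-\bar A(u)\right]\qquad(0<t<t_0).
\end{equation}

\subsection{Dominant energy condition}

We check \eqref{eq:dec} for $t>0$ in three regions.

\subsubsection{Inner core: $x\le\frac12$}

Here $s=0$ and $H=U$, so $E=U_r$, $F=-U_t$ and $p=U_{rr}-U_{tt}$. From $U\le\ell xU_r$ and \eqref{eq:U}, we have
\begin{equation}
|F|\le C\ell t^{-2}xE,\qquad r|U_{tt}|\le C\ell^2t^{-4}x^2E,\qquad 0\le rU_{rr}\le(1-x^2)E .
\end{equation}
For small $t$ it follows that $r|p|\le(1-x^2/2)E\le\sqrt{E^2-F^2}$.

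\subsubsection{Absorbing layer: $\frac12\le x\le1$}

Here $H=U+Z$, where $Z=(1-\eta(x))[A(t)-\bar A(u)]$. By \eqref{eq:A} the bracket is $O(\ell t^{-6})$. Thus $Z_r$ and $rZ_{rr}$ are $O(t^{-6})$, and so is $rs$.

From \eqref{eq:source} and \eqref{eq:psi} we have $W=O(t^{-13})$ and $W_t=O(t^{-13}/\ell)$, and hence $A''=O(t^{-13})$. Each of the remaining terms in $F$ and $rp$,
\[
U_t,\quad Z_t,\quad \int_0^rW\,dr',\quad rU_{tt},\quad rZ_{tt},\quad r\int_0^rW_t\,dr',\quad r^2\psi_r s ,
\]
is therefore bounded by $\ell$ times a power of $1/t$. We obtain
\begin{equation}
E=U_r+O(t^{-6}),\qquad F=o(1),\qquad rp=rU_{rr}+O(t^{-6}),
\end{equation}
and the last estimate holds for $r(p+2s)$ too. In this layer $U_r\ge\frac45t^{-7}$ and $0\le rU_{rr}\le\frac35U_r$. Thus \eqref{eq:dec} holds for small $t$.

\subsubsection{Halo and radiation: $x\ge1$}

Here $s=0$ and $\int_0^rW\,dr'=A'$. With $V:=N-\bar A(u)$, \eqref{eq:matter} gives $E=V_r$, $F=-V_t$ and $p=V_{rr}-V_{tt}$. Writing $I:=D_+U$, we find
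\begin{equation}
E-F=\xi^2I,\qquad E+F=\xi^2I+\Phi,\qquad p=-D_-(\xi^2I),
\end{equation}
where $\Phi:=2\bar A'(u)-2N_t$. This function vanishes for $u\le0$. For $u>0$, \eqref{eq:A} and \eqref{eq:Nt} give
\begin{equation}
c_0\,\ell(u)u^{-12}\le\Phi\le3c_0\,\ell(u)u^{-12}.
\label{eq:Phi}
\end{equation}
For $r\ge t^4$ we thus have $E=F=\Phi/2$ and $p=0$. This is null dust for $r<t$, and vacuum for $r\ge t$.

For $\ell\le r\le t^4$, put $q:=\ell t^{-11}$. By \eqref{eq:U},
\begin{equation}
U_r\ge q,\qquad |U_t|\le Ctq,\qquad r|U_{tt}|\le Ct^3q,\qquad r|U_{rr}|\le U_r .
\end{equation}
Hence $I\ge q/2$ and $r|D_-I|\le I+Cq$. Where $D_-\xi\neq0$ we have $r\ge t^4/2$, so that $I\le Cq$ and $r|D_-\xi|\le C$. Therefore $r|p|\le\xi^2I+C\xi q$. Squaring and using $q\le2I$, we get
\begin{equation}
(rp)^2\le\xi^2I\left(\xi^2I+C'q\right)\le\xi^2I\left(\xi^2I+\Phi\right)=E^2-F^2 .
\end{equation}
The second inequality holds for small $t$, since $\Phi/q$ is of order $1/t$ by \eqref{eq:Phi}. This completes the check of \eqref{eq:dec}.

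\subsection{Regularity of the spacetime}
\label{sec:reg}

With Cartesian coordinates $\mathbf y$ on $\R^2$, the metric \eqref{eq:ER} is
\begin{equation}
ds^2=e^{-2\psi}\left[-e^{2\gamma}dt^2+d\mathbf y^2+(e^{2\gamma}-1)\frac{(\mathbf y\cdot d\mathbf y)^2}{r^2}\right]+e^{2\psi}dz^2 .
\end{equation}
For $t>0$, $\psi$ is smooth and $H=U$ near the axis. So $\gamma/r^2$ is a smooth function of $(t,\mathbf y)$, and the metric is smooth there. For $r>0$, $\gamma$ is $C^1$ also across $t=0$, because $H=A(t)$ for $0<t\le r$ and $A'\to0$.

Next we bound the derivatives near the axis. If $r\le\ell$, then $1/t\le|\ln r|$. If $\ell\le r\le1$, then $U_r\le2t^{-7}e^{-(1/t-|\ln r|)}$. In both cases $U_r\le CL^7$. The previous subsection shows that $|F|\le E\le C(1+U_r)$. From \eqref{eq:EF} and \eqref{eq:psi} we conclude that, for $r\le1$,
\begin{equation}
|\partial\gamma|\le CL^7,\qquad|\gamma|\le CrL^7 .
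\end{equation}
Thus $g$ is continuous and $|\partial g|\le CL^7$, which is (i).

On $r>0$ the metric is $C^1$, and \eqref{eq:G} gives its distributional Einstein tensor by smooth approximation. This tensor vanishes for $t<r$ and is bounded by $CL^7/r$, which is locally integrable. No further contribution sits on the axis. Indeed, by \eqref{eq:form}, the pairing of $\cT$ with a test function multiplied by $\eta(r/\lambda)$ is $O(\lambda|\ln\lambda|^7)$ as $\lambda\to0$. After $t\to-t$, this proves (ii) and (iii).

Causal curves satisfy $|dr/dt|\le1$. On compact time intervals they therefore stay in compact sets, where the metric is continuous and non-degenerate. So a reparametrization of $t$ is a Cauchy time.

For $d>4$ we take the product with a flat torus. The Ricci tensor is unchanged, and so the strong energy condition persists. The new diagonal components of the Einstein tensor equal $-R/2$, which is the mean of the $\hat\varphi\hat\varphi$ and $\hat z\hat z$ components in \eqref{eq:G}. The DEC persists as well, and the proof of Theorem~\ref{th:2} is complete.

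\subsection{Comparison with the quasi-local energy}

For cylindrical spacetimes the standard quasi-local energy is Thorne's C-energy \cite{Thorne}, which is proportional to $\gamma$. On bounded time intervals both $\psi$ and $F$ vanish at large $r$, so $\gamma_t=0$ there by \eqref{eq:EF}. The total C-energy is thus a positive constant throughout the evolution. During the annihilation, the first term of $\gamma$ in \eqref{eq:gamma} is transferred completely to the second. In this example the quasi-local energy survives, while no non-zero charge of the form $Q[\zeta]$ does.

\section{Conclusion and discussion}
\label{sec:concl}

We have shown that the non-Noether charge of \cite{AOY2,AO} exists globally for all matter obeying the DEC, provided that the spacetime is globally hyperbolic and the metric is locally Lipschitz. The function $\beta$ is locally bounded above and below, though in general discontinuous, and it is unique for an EMT of locally bounded variation.

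We have also shown that such a charge is not a universal feature of general relativity. The bound on $\partial g$ limits the rate at which matter and gravity exchange energy, as \eqref{eq:bianchi} expresses. A divergence like $|\ln r|^7$ already allows all matter to be radiated away from smooth initial data. This differs from the appearance of effective matter in high-frequency limits of vacuum solutions \cite{Burnett}, since here the conversion takes place within one exact spacetime.

Several questions remain open. Theorem~\ref{th:1} leaves $n$ and $\beta_0$ free, so it does not settle the choice of the initial temperature raised in \cite{AO}. It makes no uniqueness claim for thin shells. The matter in Theorem~\ref{th:2} is specified through its EMT, as in Hawking's theorem, and we do not claim that it follows from a Lagrangian. It would be interesting to know whether a standard matter field can annihilate in this way, whether an asymptotically flat example exists, and what happens between bounded $\partial g$ and the growth $|\ln r|^7$.

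\appendix
\section{Estimates for the cylindrical wave}
\label{app}

\subsection{Global bounds}

Choose a smooth $\chi$, compactly supported in $(-1,1)$, whose integer translates sum to $1$. For $j\ge1$ put $S_j:=\chi(1/t-j)S$ and $s_j:=\partial_tS_j$, so that $s=\sum_js_j$. Each $S_j$ is smooth with compact support in $r\le e^{1-j}$, and $|\partial^kS_j|\le C_kj^6e^{kj}$. The advanced solution is defined as $\psi=\sum_j\psi_j$, where
\begin{equation}
\psi_j(t,\mathbf y)=\frac1{2\pi}\int d^2y'\int_\sigma^\infty\frac{s_j(t+\tau,\mathbf y')}{\sqrt{\tau^2-\sigma^2}}\,d\tau,\qquad\sigma:=|\mathbf y-\mathbf y'| .
\label{eq:green}
\end{equation}

For $f\in C^1_c(\R)$ and $\lambda>0$, we split the following integral at $\tau=\sigma+\lambda$ and integrate the outer part by parts. This gives
\begin{equation}
\left|\int_\sigma^\infty\frac{f'(\tau)\,d\tau}{\sqrt{\tau^2-\sigma^2}}\right|
\le\sqrt{\frac2\sigma}\left(\lambda^{1/2}\sup|f'|+\lambda^{-1/2}\sup|f|\right).
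\end{equation}
We apply it to $f=\partial^kS_j$ with $\lambda=e^{-j}$. Since
\[
\int_{|\mathbf y'|\le e^{1-j}}\sigma^{-1/2}\,d^2y'\le Ce^{-2j}(r+e^{-j})^{-1/2},
\]
we obtain
\begin{equation}
|\partial^k\psi_j|\le C_k\,j^6\,e^{(k-1)j}\,(1+e^jr)^{-1/2}.
\label{eq:psij}
\end{equation}
The series for $\psi$ therefore converges uniformly, and converges in $C^1$ away from the axis, with $\sum_j|\partial\psi_j|\le CL^7$. At a time $t>0$ only the terms with $j<1/t+1$ are non-zero. So $\psi$ is smooth there, and \eqref{eq:psij} gives the other two bounds in \eqref{eq:psi}.

The identities leading to \eqref{eq:matter} hold for the smooth partial sums of $\psi$ and $s$. They pass to the limit on $r>0$ by this convergence and the summable bound $\int L^7|s_j|\,r\,dr\le Cj^{13}e^{-j}$.

\subsection{Absorbed power}

We evaluate $\psi_t$ at a small time $t$ and a point with $|\mathbf y|\le\ell=\ell(t)$.

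Consider first the terms with $j<1/t-3$. On the support of the integrand in \eqref{eq:green} we have $\tau\ge cj^{-2}$ and $\sigma\le Ce^{-j}$. For $j$ larger than a fixed number, the $\tau$-derivative of the kernel is then $O(j^4)$. As $\|s_j\|_{L^1}\le Cj^6e^{-j}$, an integration by parts gives $|\partial_t\psi_j|\le Cj^{10}e^{-j}$. The finitely many smaller $j$ are bounded by \eqref{eq:psij}. Altogether these terms contribute $O(1)$ to $\psi_t$.

At times later than $t$, the sum of the remaining sources is bounded by $Ct^{-6}/\ell$ and supported in $r\le C\ell$. Fix a large number $R_0$. After an integration by parts, the range $\tau>R_0\ell$ contributes $O(t^{-6}/R_0)$ to $\psi_t$. In the range $\tau\le R_0\ell$ this sum equals $s$ for small $t$. There \eqref{eq:source} gives, uniformly for $0\le\tau'\le R_0$,
\begin{equation}
s_t(t+\ell\tau',\ell\mathbf x')=-t^{-6}\ell^{-2}\left[b(|\mathbf x'|)\sin(\theta(t)+\tau')+o(1)\right].
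\end{equation}
We let $t\to0$ and then $R_0\to\infty$. With $\mathbf x=\mathbf y/\ell$ and $\sigma'=|\mathbf x-\mathbf x'|$, the result is
\begin{align}
t^6\psi_t&=-\frac1{2\pi}\int d^2x'\,b(|\mathbf x'|)\int_{\sigma'}^\infty\frac{\sin(\theta+\tau')}{\sqrt{\tau'^2-\sigma'^2}}\,d\tau'+o(1)\nonumber\\
&=\tfrac14\left[(Y_0*b)\sin\theta-(J_0*b)\cos\theta\right]+o(1).
\end{align}
Here $*$ is the convolution of radial functions on $\R^2$, and we have used the Mehler--Sonine integrals \cite[\S10.9]{DLMF} for the Bessel functions,
\begin{equation}
\int_\sigma^\infty\frac{\sin\tau\,d\tau}{\sqrt{\tau^2-\sigma^2}}=\frac\pi2J_0(\sigma),\qquad
\int_\sigma^\infty\frac{\cos\tau\,d\tau}{\sqrt{\tau^2-\sigma^2}}=-\frac\pi2Y_0(\sigma).
\end{equation}

Finally, $s=t^{-6}\ell^{-1}[b(x)\cos\theta+o(1)]$ is supported in $\frac12\le x\le1$. Inserting both expansions into $w=-2\int r\psi_t\,s\,dr$ gives \eqref{eq:w}, with
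\begin{equation}
c_0=\frac14\int_0^1x\,b\,(J_0*b)\,dx,\qquad c_1=\frac14\int_0^1x\,b\,(Y_0*b)\,dx .
\end{equation}
Only distances $\sigma'\le2$ enter, and $J_0>0$ on $[0,2]$. Hence $c_0>0$.

\end{document}
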